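\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\P{{\mathbb P}}\def\E{{\mathbb E}}\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}\def\T{{\mathbb T}}\def\L{{\mathcal L}}
\def\ve{\varepsilon}\def\p{\partial}
\DeclareMathOperator{\dist}{dist}

\title{A particle system with explosions: the exploding sites and the limit law of the explosion time and position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{High density limit, parabolic equations, blow-up, central limit theorem}
\subjclass[2020]{60K35, 60F05, 35K58, 35B44}

\begin{document}

\begin{abstract}
Take independent random walks with births and deaths on the discrete torus, scaled so that the density of particles approximates a solution of $u_t=u_{xx}+u^p$. We describe the explosion of this system for every $p>1$. One site leads the explosion, and exactly the sites within distance $1/(p-1)$ of it explode. The maximal density grows at the self-similar rate, uniformly in the mesh, and the leading site approaches the blow-up set $B$ of $u$. For a range of densities, the rescaled explosion time and the leading site converge jointly to the maximum and the maximizer of a Gaussian field on $B$. Thus, when $u$ blows up at several points, the system selects one of them at random and its explosion time has non-Gaussian fluctuations.
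\end{abstract}
\maketitle

\section{Introduction}

Particles move as independent symmetric random walks on a discrete circle with $N$ sites. They are created and destroyed at rates that depend on how many of them share a site, and initially each site holds a number of particles of order $\ell$. If $N$ and $\ell$ are large and creation exceeds destruction by a power $p>1$ of the local density, then the density stays close to the solution of
\begin{equation}\label{PDE}
\begin{cases}
u_t=u_{xx}+u^p, & (x,t)\in\T\times(0,T),\\
u(x,0)=\varphi(x)\ge0, & x\in\T=\R/\Z.
\end{cases}
\end{equation}

Every nontrivial solution of \eqref{PDE} becomes unbounded at a finite time $T$, and this singularity is well understood. The maximum of $u$ is of order $(T-t)^{-1/(p-1)}$, the solution follows the equation $y'=y^p$ where it is large, and the set $B$ of blow-up points is finite unless $\varphi$ is constant. See \cite{CM,GK,MZ} and the book \cite{QS}. The particle system has a singularity of its own: infinitely many births take place before a random time $T^N$. We want to know when, where and how this happens.

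The scaling used here goes back to \cite{AT}. Laws of large numbers and central limit theorems for bounded solutions are due to Kotelenez \cite{K} and Blount \cite{B92,B94}. Franco and Groisman \cite{FG} introduced the explosive model. They proved that the density converges uniformly on compact subintervals of $[0,T)$, and that $T^N\to T$ in probability when $p\le3$. They pointed to the location and the order of the microscopic singularity as matters to be understood.\footnote{A commented-out passage of the arXiv source of \cite{FG} asks how many sites explode and whether their position converges. It announces that only one site explodes when the birth rate is a power larger than $2$ and the death rate is linear.} The survey \cite{F} lists a central limit theorem near the explosion as an open problem.

We address these questions for all $p>1$, with no symmetry or nondegeneracy assumption on $\varphi$. We first find the number of exploding sites, the order of the singularity and its macroscopic position. Our main result, Theorem \ref{t.clt}, is the joint limit law of the time and the position of the explosion. It can be read as follows. The noise advances the blow-up at each point $a\in B$ by a time $W(a)/\sqrt{\ell N}$, where $W$ is a Gaussian field, and the system explodes at the point that gets there first.

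Some of this has deterministic precedents. For finite difference schemes, the radius $\lfloor1/(p-1)\rfloor$ of the numerical blow-up set was found by Groisman and Rossi \cite{GR}. There several nodes may share the maximal rate, and we have to show that the noise breaks such ties. For independent pure birth processes this is Rubin's theorem \cite{D}, whose proof relies on independence. A modulus of continuity for $T$ as a function of $\varphi$ is given in \cite{GRZ}, and \cite{GSS} proves convergence of the explosion time under a small white noise. We know of no earlier limit law for the fluctuations of $T^N$ or for the position of the explosion.

Limit theorems on compact subintervals of $[0,T)$ cannot give these results, since the explosion is decided later. We show instead that the process approximately solves the semidiscrete equation at all heights simultaneously, and we combine this with a bound on doubling times that is uniform in the mesh. We also linearize around $u$ until $T-t$ is of order $(\ell N)^{-1/2}$, using $u_t$ as a barrier.

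\section{Notation and results}

\subsection{The particle system}
Let $N\ge3$, $\T_N=\Z/N\Z$ and $x_k=k/N$. Fix $p>1$ and a continuous function $d$ with $0\le d(s)\le Cs$, and set $b(s)=s^p+d(s)$. Given $\ell\in\mathbb N$, the occupation numbers $(\eta_k(t))_{k\in\T_N}$ form the Markov chain in which
\begin{enumerate}
\item[\textbullet] each particle jumps to each of the two neighboring sites at rate $N^2$;
\item[\textbullet] site $k$ gains a particle at rate $\ell b(\eta_k/\ell)$ and loses one at rate $\ell d(\eta_k/\ell)$.
\end{enumerate}
The density is $X_k=\eta_k/\ell$. Functions on $\T_N$ are extended to $\T$ by linear interpolation, functions on $\T$ are restricted to $\T_N$ by evaluation at the $x_k$, and $\|\cdot\|$ is the supremum norm. Put
\[
\sigma_M=\inf\{t\colon\|X(t)\|\ge M\},\qquad T^N=\lim_{M\to\infty}\sigma_M.
\]
Site $k$ \emph{explodes} if $T^N<\infty$ and $\eta_k(t)\to\infty$ as $t\nearrow T^N$. We write
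\[
\alpha=\frac1{p-1},\qquad \kappa=\alpha^\alpha,\qquad\theta(r)=\alpha r^{1-p}.
\]
So $\theta(r)$ is the lifetime of the solution of $y'=y^p$ started at $r$, and $\theta(\kappa\tau^{-\alpha})=\tau$.

\subsection{The partial differential equation}
The datum $\varphi$ is continuous, nonnegative and not identically zero. By Jensen's inequality the existence time $T$ is finite. The blow-up set $B$ consists of the points having no neighborhood in which $u$ is bounded on $[0,T)$.

Suppose that $\varphi$ is smooth and positive. We show in Proposition \ref{p.adj} that for each $a\in B$ there is a smooth function $g_a\ge0$ on $\T\times[0,T)$ such that
\begin{equation}\label{ga}
\lim_{t\nearrow T}\frac{v(a,t)}{u(a,t)^p}=\int_\T g_a(x,s)v(x,s)\,dx
\end{equation}
for every $s<T$ and every solution of $\L v:=v_t-v_{xx}-pu^{p-1}v=0$ on $[s,T)$. Informally, $g_a(x,s)$ measures how much a small mass added at $(x,s)$ advances the blow-up at $a$. Define
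\begin{equation}\label{cov}
\Gamma(a,a')=\int_0^T\!\!\int_\T\big[2u\,\p_xg_a\,\p_xg_{a'}+(b+d)(u)\,g_ag_{a'}\big]\,dx\,ds,\qquad a,a'\in B.
\end{equation}

The first result concerns a fixed system.

\begin{theorem}\label{t.sites}
Fix $N$, $\ell$ and the initial configuration. Almost surely on $\{T^N<\infty\}$ there is a unique site $k^*$ such that $X_{k^*}(t)\sim\kappa(T^N-t)^{-\alpha}$ as $t\nearrow T^N$. If $k$ is $i\ge1$ steps away from $k^*$, then
\[
X_k(t)\sim c\,(T^N-t)^{i-\alpha}\ \text{ if }i<\alpha,\qquad
X_k(t)\sim c\log\frac1{T^N-t}\ \text{ if }i=\alpha,
\]
with $c=c(N,p,i)>0$, and $X_k(t)$ is eventually constant if $i>\alpha$. In particular, exactly $\min\{N,2\lfloor\alpha\rfloor+1\}$ sites explode.
\end{theorem}

We call $x^N=k^*/N$ the \emph{position of the explosion}. Now let $N\to\infty$ with $\ell=\ell(N)$.

\begin{theorem}\label{t.pos}
Assume that
\begin{enumerate}
\item[(A1)] $\|X(0)-\varphi\|\to0$ almost surely;
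\item[(A2)] $\ell/\log N\to\infty$.
\end{enumerate}
There is $C=C(p,\varphi)$ such that, almost surely, for all large $N$ we have $T^N<\infty$ and
\begin{equation}\label{typeI}
C^{-1}\le(T^N-t)^\alpha\|X(t)\|\le C\qquad\text{for all }0\le t<T^N.
\end{equation}
Moreover, the distance from $(x^N,T^N)$ to $B\times\{T\}$ tends to zero almost surely.
\end{theorem}

Conditions A1 and A2 are equivalent to those of \cite{FG}. We can now state the main result.

\begin{theorem}\label{t.clt}
Let $\ve=(\ell N)^{-1/2}$ and assume that
\begin{enumerate}
\item[(A3)] $\varphi$ is $C^\infty$ and positive, $X(0)$ is deterministic, and $\max_k|X_k(0)-\varphi(x_k)|=o(\ve)$;
\item[(A4)] $N\log^2N\ll\ell\ll N^3/\log^2N$.
\end{enumerate}
Then $\Gamma$ is the covariance of a continuous centered Gaussian field $W$ on $B$, which almost surely has a unique maximizer $a^*$, and
\begin{equation}\label{limit}
\Big(\frac{T-T^N}{\ve},\,x^N\Big)\longrightarrow\Big(\max_BW,\,a^*\Big)\qquad\text{in law}.
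\end{equation}
If $\tau_N/\ve\to\infty$ and $\tau_N^{2+\alpha}N\log N\to0$, then, jointly with \eqref{limit},
\begin{equation}\label{dens}
\frac{X-u}{\ve u^p}(\cdot,T-\tau_N)\longrightarrow W\qquad\text{in law in }C(B).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm A3} and {\rm A4}. The limit of $(T-T^N)/\ve$ is Gaussian if and only if $B$ is a single point. If $B$ is finite, each of its points is equal to $a^*$ with positive probability. If $\varphi$ is constant, $a^*$ is uniform on $\T$.
\end{corollary}

\begin{remark}\rm
The choice $\eta_k(0)=\lfloor\ell\varphi(x_k)\rfloor$ is allowed. Condition A4 says that $\ell^{-1}\log N$ and $N^{-2}\log N$, our bounds for the errors due to the nonlinearity and to the mesh, are $o(\ve)$. Up to logarithms, its lower bound is the condition in the central limit theorem of \cite{K}. For $\ell\ll N$ or $\ell\gg N^3$ we expect a deterministic correction to dominate, but we prove no limit law there.
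\end{remark}

The rest of the paper goes as follows. Section \ref{s.con} constructs the process and compares it with a semidiscrete equation. Theorem \ref{t.sites} is proved in Section \ref{s.sites}. Section \ref{s.doub} bounds doubling times for the semidiscrete equation, and Section \ref{s.pos} deduces Theorem \ref{t.pos}. Section \ref{s.pde} studies $u$ near $T$, Section \ref{s.fl} the fluctuations of the density, and Section \ref{s.time} completes the proof of Theorem \ref{t.clt}.

\section{Poisson construction}\label{s.con}

Attach an independent rate one Poisson process $\Pi$ to each of the $4N$ possible transitions. The number of times a transition has occurred by time $t<T^N$ is $\Pi(\Lambda(t))$, where $\Lambda(t)$ is the integral of its rate \cite[Chapter 6]{EK}. Subtracting the compensators gives
\begin{equation}\label{sde}
X(t)=X(0)+\int_0^t(\Delta_NX+X^p)\,ds+Z(t),\qquad \Delta_NX_k=N^2(X_{k+1}-2X_k+X_{k-1}),
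\end{equation}
where $Z(\cdot\wedge\sigma_M)$ is a martingale for each $M$. For deterministic $g$, the integral $\int\sum_kg_k\,dZ_k$ has jumps at most $2\sup_s\|g(s)\|/\ell$. Its bracket (predictable quadratic variation) is $\ell^{-1}\int Q(X,g)\,ds$, with
\[
Q(X,g)=\sum_k\big[N^2(X_k+X_{k+1})(g_{k+1}-g_k)^2+(b+d)(X_k)g_k^2\big].
\]
We use two standard facts. A martingale $\mathcal M$ started at $0$, with jumps at most $j$ and bracket at most $v$, satisfies Bernstein's inequality \cite{vdG}
\begin{equation}\label{bern}
\P(\sup|\mathcal M|\ge r)\le2\exp\big(-r^2/(2v+2jr)\big).
\end{equation}
Martingales whose jumps tend uniformly to zero and whose brackets converge in probability to a deterministic limit are asymptotically Gaussian \cite[Chapter 7]{EK}.

The matrix $P_t=e^{t\Delta_N}$ is the kernel of a walk whose displacement has variance $2t$. For bounded $t$ its entries are at most $C/(N\sqrt t)$, and $P_tf$ has Lipschitz constant at most $Ct^{-1/2}\|f\|$.

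A \emph{level} is a number $M\in\{4,8,16,\dots\}$. We call $(M,s,t)$ an \emph{$L$-window} if $M>\|X(0)\|$ is a level and
\[
0\le s\le t\le\min\{\sigma_M,\ T+1,\ s+LM^{1-p}\}.
\]
Put $F_M(r)=\min\{r^+,2M\}^p$.

\begin{lemma}\label{l.comp}
Assume {\rm A2}, and let $L\ge1$ and $\delta>0$. There is $R=R(p,L,\delta)$ such that, almost surely, for all large $N$ the following hold for every $L$-window $(M,s,t)$.
\begin{enumerate}
\item[(a)] If $y'=\Delta_Ny+F_M(y)$ and $y(s)=X(s)$, then $\|X(t)-y(t)\|\le\delta M$.
\item[(b)] Given $k$, let $y_+$ and $y_-$ solve the scalar equation $y'=F_M(y)$, starting at time $s$ from the maximum and the minimum of $X_j(s)$ over $|x_j-x_k|\le RM^{-(p-1)/2}$. Then
\[
y_-(t)-\delta M\le X_k(t)\le y_+(t)+\delta M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_N=(\ell^{-1}\log N)^{1/4}\to0$, $D=\Delta_N-M^{p-1}$ and
\[
Y^M(t)=\int_0^te^{(t-r)D}\,dZ(r\wedge\sigma_M).
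\]
We first bound $Y^M$, adapting the argument of \cite{B92}. Fix $t,k$ and let $g(r)=e^{(t-r)D}\mathbf 1_k$. Differentiating $\sum_jg_j^2$ shows that
\[
\int_0^t\sum_j\big[N^2(g_{j+1}-g_j)^2+M^{p-1}g_j^2\big]dr\le\tfrac12.
\]
Hence the martingale $r\mapsto(e^{(t-r)D}Y^M(r))_k$, $r\le t$, has bracket at most $CM/\ell$. By \eqref{bern}, its absolute value exceeds $\delta_NM/3$ with probability at most $2e^{-c\delta_N^2\ell M}$. Let $t$ run over a grid of mesh $h=(4N^2+M^{p-1})^{-1}$. Since $\|e^{-rD}f\|\le3\|f\|$ for $0\le r\le h$,
\[
\P\Big(\sup_{t\le T+1}\|Y^M(t)\|>\delta_NM\Big)\le CN(N^2+M^{p-1})e^{-cM\sqrt{\ell\log N}}.
\]
This is summable over $N$ and all levels $M$. So, almost surely, for large $N$ we have $\|Y^M\|\le\delta_NM$ on $[0,T+1]$ for all levels.

Now take an $L$-window and any solution of $y'=\Delta_Ny+F_M(y)$. The function $f=X-Y^M-y$ is absolutely continuous, and
\[
f'=\Delta_Nf+F_M(X)-F_M(y)+M^{p-1}Y^M=\Delta_Nf+qf+O(\delta_NM^p),
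\]
where $0\le q\le p(2M)^{p-1}$. The propagator of $\Delta_N+q$ is nonnegative, and within the window it is at most a constant times that of $\Delta_N$. Therefore
\[
(X(t)-y(t))^\pm\le C(p,L)\big[P_{t-s}(X(s)-y(s))^\pm+\delta_NM\big].
\]
This gives (a). For (b) take $y=y_\pm$, constant in space. Then $(X(s)-y_\pm(s))^\pm$ is at most $2M$ and vanishes within distance $RM^{-(p-1)/2}$ of $x_k$. By Chebyshev's inequality, its image under $P_{t-s}$ is at most $4LM/R^2$ at $k$.
\end{proof}

The lemma contains the law of large numbers of \cite{FG}: under A1 and A2,
\begin{equation}\label{lln}
\sup_{t\le T'}\|X(t)-u(t)\|\to0\quad\text{almost surely, for every }T'<T.
\end{equation}
Indeed, use (a) with $s=0$ and a fixed level $M>2\sup_{t\le T'}\|u(t)\|$. The function $y$ converges uniformly to $u$ by Duhamel's formula and Gronwall's lemma, because $P_t$ converges to the heat semigroup on continuous functions.

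\section{The exploding sites}\label{s.sites}

In this section $N$ and $\ell$ are fixed, $\tau=T^N-t$, and constants may depend on $N$ and $\ell$. They may be random, except in the proof of Lemma \ref{l.tie}. Almost surely, each of the Poisson processes satisfies
\begin{equation}\label{poisson}
|\Pi(r)-r|\le C(1+r)^{2/3}\qquad\text{for all }r\ge0.
\end{equation}

\begin{lemma}\label{l.dich}
Almost surely on $\{T^N<\infty\}$, $\|X(t)\|\sim\kappa\tau^{-\alpha}$ as $\tau\to0$, and each site satisfies either $X_k=o(\tau^{-\alpha})$ or
\begin{equation}\label{lead}
\theta(X_k)=\tau+O(\tau^2+\tau^{1+\alpha/3}).
\end{equation}
\end{lemma}

\begin{proof}
Let $m(t)=\sup_{s\le t}\|X(s)\|$ and $J(t)=1+\int_0^t\sum_kX_k^p\,ds$. All integrated rates are $O(J)$, so $\|Z\|\le CJ^{2/3}$ by \eqref{poisson}. Summing \eqref{sde} over the sites gives $J\le Cm+CJ^{2/3}$. Hence $\|Z\|\le Cm^{2/3}$ for small $\tau$. The function $U=X-Z$ is locally Lipschitz, and
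\begin{equation}\label{U}
U_k'=(U_k^+)^p+O(\rho m^p),\qquad \rho=m^{1-p}+m^{-1/3}.
\end{equation}

Let $\bar U=\max_kU_k$, and start from a time close to $T^N$ at which $\|X\|=m$. As long as $\bar U\ge m/2$, \eqref{U} gives $\bar U'=(1+O(\rho))\bar U^p>0$ almost everywhere, and so $m\le\bar U+Cm^{2/3}$. Thus the inequality $\bar U\ge m/2$ persists, $\bar U\sim m$, and $\theta(\bar U)'\to-1$. It follows that $\|X\|\sim m\sim\kappa\tau^{-\alpha}$ and $\rho=O(\tau+\tau^{\alpha/3})$.

Suppose $\limsup\tau^\alpha X_k>0$. Then, for some $C_1\ge2$, $\theta(U_k)\le C_1\tau$ along a sequence of times tending to $T^N$. For small $\tau$, \eqref{U} gives $\theta(U_k)'=-1+O(\rho)$ whenever $\theta(U_k)\le2C_1\tau$, so $\theta(U_k)-C_1\tau$ is increasing at those times. Going backwards in time, we find $\theta(U_k)\le C_1\tau$ for all small $\tau$. Integrating $\theta(U_k)'$ up to $T^N$ and using $X_k/U_k=1+O(\rho)$ yields \eqref{lead}.
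\end{proof}

Call a site \emph{leading} if it satisfies \eqref{lead}. There is at least one.

\begin{lemma}\label{l.tie}
Almost surely on $\{T^N<\infty\}$, only one site is leading.
\end{lemma}

\begin{proof}
Suppose that two sites $j\ne k$ are both leading with positive probability. Then there are deterministic $C_0$ and $M$ such that, with positive probability, $T^N<\infty$ and
\begin{equation}\label{tie}
\min\{X_j,X_k\}\ge\tfrac12\|X\|,\qquad|\theta(X_j)-\theta(X_k)|\le C_0\big(\|X\|^{2-2p}+\|X\|^{2/3-p}\big)
\end{equation}
on $[\sigma_M,T^N)$. By L\'evy's zero-one law, the conditional probability of this event given the path up to $\sigma_{M'}$ tends to $1$ on the event, as $M'\to\infty$. By the strong Markov property, there is a sequence of initial configurations with $n=\|X(0)\|\to\infty$ along which
\begin{equation}\label{tie1}
\P\big(\text{\eqref{tie} holds on }[0,T^N)\big)\to1.
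\end{equation}
We show that this is impossible.

Let $y'=\Delta_Ny+y^p$, $y(0)=X(0)$, and $\mu=\|y\|$. Then $\mu^p-2N^2\mu\le\mu'\le\mu^p$. Let $t_1\le Cn^{1-p}$ be the time at which $\mu$ equals $n_1=n^{1+\alpha/4}$, and put $s_n=n^{1/2-p}$. Note that $s_nn_1^{p-1}=n^{-1/4}$. Let $e=X-y$, and let $\zeta$ be the first time at which $\|e\|>n^{-1/8}\mu$.

For $t\le t_1$, the bracket of each coordinate of $Z(t\wedge\zeta)$ is at most $C\mu(t)$. Doob's inequality at the times when $\mu=2^in$ gives $\|Z(t\wedge\zeta)\|\le\xi n^{1/2}(\mu(t)/n)^{2/3}$, for a random variable $\xi$ with $\E\xi\le C$. Before $\zeta\wedge t_1$,
\[
\|(e-Z)'\|\le q\|e\|,\qquad q=4N^2+p(1+Cn^{-1/8})\mu^{p-1},\qquad \exp\int_s^tq\le C\Big(\frac{\mu(t)}{\mu(s)}\Big)^p.
\]
Hence, for $t\le\zeta\wedge t_1$, Gronwall's lemma gives
\begin{equation}\label{e}
\|e(t)\|\le\|Z(t)\|+C\mu(t)^p\int_0^t\frac{\|Z\|}{\mu}\,ds\le C\xi s_n\mu(t)^p\le C\xi n^{-1/4}\mu(t).
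\end{equation}
So $\P(\zeta>t_1)\to1$. Since $y$ is deterministic, \eqref{tie1} forces $y_j,y_k\ge\mu/3$ on $[0,t_1]$ for large $n$.

For $i\in\{j,k\}$, before $\zeta\wedge t_1$ we then have
\[
d(e_iy_i^{-p})=y_i^{-p}dZ_i+O\big(\|e\|\mu^{-p}+\|e\|^2\mu^{-2}\big)dt.
\]
By \eqref{e}, the last term integrates to at most $Cs_n(\xi t_1+\xi^2n^{-1/4})$. Also $\theta(X_i)-\theta(y_i)=-e_iy_i^{-p}(1+O(n^{-1/8}))$. Therefore
\[
\theta(X_j(t_1))-\theta(X_k(t_1))=c_n-\int_0^{t_1\wedge\zeta}\big(y_j^{-p}dZ_j-y_k^{-p}dZ_k\big)+o_\P(s_n),
\]
with $c_n$ deterministic. The martingale has jumps $O(n^{-p})=o(s_n)$. Its bracket is asymptotic in probability to $\ell^{-1}\int_0^{t_1}(y_j^{-p}+y_k^{-p})\,dt\asymp s_n^2$. By the martingale central limit theorem, the left side lies in a given interval of length $o(s_n)$ with probability tending to $0$. But
\[
n_1^{2-2p}=s_nn^{1-p}\qquad\text{and}\qquad n_1^{2/3-p}\le s_nn^{-1/12},
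\]
so \eqref{tie} at time $t_1$ places it in such an interval. This contradicts \eqref{tie1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sites}]
Let $k^*$ be the leading site and fix $0<\gamma<1/p$. For $k\ne k^*$, \eqref{poisson} gives
\[
X_k(t)\le C+C\int_0^t(X_{k-1}+X_{k+1})\,ds+\int_0^tC(1+X_k^{p-1})X_k\,ds,
\]
and $1+X_k^{p-1}=o(1/\tau)$. By Gronwall's lemma, if both neighbors are $O(\tau^{-q})$, then $X_k=O(\tau^{-\max\{q-1,\gamma\}})$. By induction on $i$, all sites at least $i$ steps from $k^*$ satisfy
\begin{equation}\label{ind}
X_k=O(\tau^{-\max\{\alpha-i,\gamma\}}).
\end{equation}

Let $k$ be $i$ steps from $k^*$. If $i>\alpha$, then \eqref{ind} shows that all transitions affecting $\eta_k$ have integrable rates, so they occur finitely often. If $1\le i\le\alpha$, we argue by induction on $i$. The jumps into $k$ from sites at distance $i-1$ have total rate asymptotic to $c\tau^{i-1-\alpha}$, which is not integrable. By \eqref{ind}, all other transitions affecting $\eta_k$ have rate $O(\tau^{-p\max\{\alpha-i,\gamma\}})$. This is of smaller order, because $p(\alpha-i)=\alpha+1-pi$ and $p\gamma<1$. By \eqref{poisson}, $\eta_k(t)\sim c\int_0^t(T^N-s)^{i-1-\alpha}ds$.
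\end{proof}

\section{Doubling times for a semidiscrete scheme}\label{s.doub}

The next statement is a quantitative Liouville theorem, valid for every mesh. The idea of using the energy to reduce a parabolic Liouville theorem to an elliptic one is taken from Quittner \cite{Q}.

\begin{proposition}\label{p.doub}
There is $L_0=L_0(p)\ge1$ with the following property. If $h>0$ and $U\colon\Z\times[-L_0,L_0]\to[0,3]$ solves
\[
U_k'=h^{-2}(U_{k+1}-2U_k+U_{k-1})+U_k^p,
\]
then $U_0(0)<1/2$.
\end{proposition}

\begin{proof}
Let $h_0=2^{(p+1)/2}$. If $h\ge h_0$, then $U_0'\ge U_0^p/2$ whenever $U_0\ge1/2$, and any $L_0>2\theta(1/2)$ will do. So let $h<h_0$. Write $\int F=h\sum_kF_k$ and $\nabla F_k=(F_{k+1}-F_k)/h$, and let $\Delta$ be the second difference above. Constants depend only on $p$.

For $r\ge h_0$, the weight $\omega^r_k=1/\cosh(hk/r)$ has comparable values at neighboring sites, and
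\[
|\nabla\omega^r|\le C\omega^r/r,\qquad|\Delta\omega^r|\le C\omega^r/r^2,\qquad\int\omega^r\le Cr.
\]
Take $R$ large, $L_0=R^2$ and $\omega=\omega^R$. Multiply the equation first by $\omega$ and then by $\omega U$, using $2U_k\Delta U_k=\Delta(U^2)_k-(\nabla U_k)^2-(\nabla U_{k-1})^2$. Since $U\le3$, we get in turn
\[
\int_{-L_0}^{L_0}\!\int\omega U^p\le CR,\qquad\int_{-L_0}^{L_0}\!\int\omega|\nabla U|^2\le CR.
\]
Thus the energy $\mathcal E=\int\omega\big(\frac12|\nabla U|^2-\frac1{p+1}U^{p+1}\big)$ satisfies $|\mathcal E|\le C/R$ at some time in $[-L_0,-1]$ and at some time in $[0,L_0]$. Summation by parts gives
\[
\mathcal E'=-\int\omega (U')^2-h\sum_kU_k'\,\nabla\omega_{k-1}\nabla U_{k-1}\le-\frac12\int\omega(U')^2+\frac C{R^2}\int\omega|\nabla U|^2.
\]
Hence $\int_{-1}^0\int\omega(U')^2\le C/R$. With $r=R^{1/3}$ we have $\omega^r\le\omega$, so
\[
\int_{-1}^0\!\int\omega^rU^p=\int_{-1}^0\!\int\big(\omega^rU'-U\Delta\omega^r\big)\le C\sqrt{r/R}+C/r\le CR^{-1/3}.
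\]
Choose $s\in[\frac12,1]$ with $\int\omega^rU(-s)^p\le CR^{-1/3}$. The kernel $q_k=e^{s\Delta}(0,k)$ satisfies $q_k\le Ch$ and $\sum_kq_k(hk)^2=2s$. Since $U'\le\Delta U+3^{p-1}U$, the inequalities of Jensen and Chebyshev give
\[
U_0(0)^p\le C\sum_kq_kU_k(-s)^p\le C\int\omega^rU(-s)^p+C/r^2\le CR^{-1/3}.
\]
This is less than $2^{-p}$ for large $R$.
\end{proof}

\section{Limit for the position of the explosion}\label{s.pos}

Assume A1 and A2. All statements in this section hold almost surely for large $N$. Put $L_1=L_0/(1-2^{1-p})$. By \eqref{lln}, we can fix a level $M_0\ge4\|\varphi\|$ so large that $L_1M_0^{1-p}\le1$ and $L_0M_0^{1-p}\le\sigma_{M_0}<T$.

\begin{lemma}\label{l.time}
For every level $M\ge M_0$ we have $\sigma_{2M}-\sigma_M\le L_0M^{1-p}$. Consequently,
\begin{equation}\label{rest}
T^N-\sigma_M\le L_1M^{1-p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the first level at which the claim fails. Then the interval $I$ with center $\sigma_M$ and radius $L_0M^{1-p}$ lies in $[0,\sigma_{2M}\wedge(T+1)]$. Let $y$ solve $y'=\Delta_Ny+F_{2M}(y)$ and agree with $X$ at the left end of $I$. Lemma \ref{l.comp}(a), at level $2M$, gives $\|X-y\|\le M/2$ on $I$. Hence $0\le y\le3M$, so $F_{2M}(y)=y^p$, and $y_j(\sigma_M)\ge M/2$ for some $j$. The function $U_k(t)=M^{-1}y_{j+k}(\sigma_M+M^{1-p}t)$ then contradicts Proposition \ref{p.doub}, with $h=M^{(p-1)/2}/N$.
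\end{proof}

The next lemma plays the role of the Giga--Kohn theorem \cite{GK} that there is no blow-up below a threshold.

\begin{lemma}\label{l.loc}
There are $\beta\in(0,\frac12)$ and $R_1,c>0$, depending only on $p$, such that for every level $M\ge M_0$:
\begin{enumerate}
\item[(a)] $\|X\|\ge\beta M$ on $[\sigma_M,\sigma_{2M}]$, and $\sigma_{2M}-\sigma_M\ge cM^{1-p}$;
\item[(b)] some site $k$ with $|x_k-x^N|\le R_1M^{-(p-1)/2}$ has $X_k(\sigma_M)>\beta M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\beta$ so small that the solution of $y'=y^p$ started at $\beta M$ stays below $\frac32\beta M$ for a time $L_0M^{1-p}$. By scaling, $\beta$ does not depend on $M$. Apply Lemma \ref{l.comp}(b) at level $2M$ with $\delta=\beta/4$. By Lemma \ref{l.time}, there is $R_0$ such that, for $s\in[\sigma_M,\sigma_{2M}]$,
\begin{equation}\label{step}
X_j(s)\le\beta M\text{ whenever }|x_j-x_k|\le R_0M^{-(p-1)/2}\quad\Longrightarrow\quad X_k(\sigma_{2M})\le2\beta M.
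\end{equation}
As $\|X(\sigma_{2M})\|\ge2M$, this gives the first part of (a). The second part follows from the same comparison, since $\|X(\sigma_M)\|\le\frac54M$ and $y_+$ needs a time $cM^{1-p}$ to go from $\frac54M$ to $\frac32M$.

Let $R_1=R_0/(1-2^{-(p-1)/2})$. If (b) fails, iterating \eqref{step} over the levels $M,2M,\dots$ gives $X_{k^*}(\sigma_{M'})\le\beta M'$ for all levels $M'\ge M$. This contradicts $X_{k^*}\sim\|X\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pos}]
By \eqref{rest}, $T^N\le T+1$. For $t\in[\sigma_M,\sigma_{2M})$ with $M\ge M_0$, the two lemmas give $\|X(t)\|\asymp M$ and $T^N-t\asymp M^{1-p}$. For $t<\sigma_{M_0}$, \eqref{lln} gives $\frac12\int\varphi\le\|X(t)\|\le M_0$, while $T^N-t\ge cM_0^{1-p}$. This proves \eqref{typeI}.

By \eqref{lln}, $\liminf T^N\ge T$, and $\limsup\sigma_M<T$ for each fixed $M$. So \eqref{rest} gives $T^N\to T$. Given $r>0$, the solution $u$ is bounded by some $K$ on $\{\dist(x,B)\ge r\}\times[0,T)$. Fix a level $M\ge M_0$ with $\beta M>K+1$ and $R_1M^{-(p-1)/2}<r$. By \eqref{lln}, for large $N$ the site in Lemma \ref{l.loc}(b) is within $r$ of $B$. Hence $\dist(x^N,B)\le2r$.
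\end{proof}

\section{The equation near the blow-up time}\label{s.pde}

From now on $\varphi$ is smooth and positive, and $\tau=T-t$. We have
\begin{equation}\label{ubound}
0<\min\varphi\le u\le C\tau^{-\alpha}.
\end{equation}
The upper bound is classical, and it also follows by letting $N\to\infty$ in \eqref{typeI}.

We use the Liouville theorem of Merle and Zaag \cite{MZ}: \emph{a solution of $U_t=U_{xx}+U^p$ on $\R\times(-\infty,0)$ with $0\le U\le C|t|^{-\alpha}$ does not depend on $x$.} The first estimate below is their Theorem 1.7. We prove it because their setting does not include the torus.

\begin{lemma}\label{l.ode}
For each $\delta\in(0,\frac12]$ there is $C_\delta$ such that
\[
|u_{xx}|\le\delta u^p+C_\delta,\qquad u_x^2\le\delta u^{p+1}+2C_\delta u.
\]
\end{lemma}

\begin{proof}
If $f$ is positive and periodic with $f''\le\delta f^p+K$, then $(f')^2\le\delta f^{p+1}+2Kf$. To see this, multiply by $f'$ and integrate in the direction in which $f$ decreases, up to the first critical point. So it is enough to prove the first estimate.

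If it fails, there are points $(x_n,t_n)$ at which $|u_{xx}|-\delta u^p$ attains its maximum over $\T\times[0,t_n]$, and these maxima tend to infinity. Put $\mu_n=|u_{xx}(x_n,t_n)|^{1/p}\to\infty$ and
\[
U_n(x,t)=\mu_n^{-1}u\big(x_n+\mu_n^{-(p-1)/2}x,\ t_n+\mu_n^{1-p}t\big),\qquad t\le0.
\]
These functions solve the same equation, and
\[
|\p_x^2U_n(0,0)|=1,\qquad\delta U_n(0,0)^p\le1,\qquad|\p_x^2U_n|\le\delta U_n^p+1,\qquad U_n\le C|t|^{-\alpha}.
\]
The gradient inequality bounds $U_n(\cdot,0)$ on a fixed interval $[-c,c]$. Since $\p_tU_n\ge\frac12U_n^p-1$, the $U_n$ are then bounded on $[-c,c]\times[-1,0]$. By interior parabolic estimates, a subsequence converges in $C^{2,1}$, both locally in $\R\times(-\infty,0)$ and on $[-c/2,c/2]\times[-1/2,0]$. The limit does not depend on $x$, by the Liouville theorem. This contradicts $|\p_x^2U_n(0,0)|=1$.
\end{proof}

\begin{lemma}\label{l.theta}
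Let $\Theta=\theta(u)$.
\begin{enumerate}
\item[(a)] $\Theta$ extends continuously to $\T\times[0,T]$, and $B=\{\Theta(\cdot,T)=0\}$. Also $u_t/u^p\to1$ uniformly as $\Theta\to0$.
\item[(b)] As $\tau\to0$, $\min_x\Theta\ge(1-o(1))\tau$. For each $R$, $\Theta=(1+o(1))\tau$ uniformly on the set $\{\dist(x,B)\le R\sqrt\tau\}$.
\item[(c)] There is $c>0$ such that $u(x',t')\asymp u(x,t)$ if $|x'-x|^2+|t'-t|\le c\tau$. Moreover,
\[
|\p_x^4u|\le Cu^p/\tau,\qquad|\p_x^4u_t|\le Cu^p/\tau^2,\qquad\|u_{tx}/u^p\|=o(\tau^{-1/2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l.ode}, the functions $\Theta_t+1=-u_{xx}/u^p$ and $\p_x\sqrt\Theta$ are bounded and tend to $0$ uniformly as $\Theta\to0$. This gives (a). Integrating them in $t$ and in $x$ gives (b).

It also follows that $u$ is comparable to $u(x,t)$ on the set $|x'-x|^2+|t'-t|\le c\,\Theta(x,t)$. Rescaling this set to unit size and using interior estimates, we get
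\begin{equation}\label{der}
|\p_x^ju|\le C_ju\,\Theta^{-j/2},\qquad j\ge1.
\end{equation}
(For $t\le T/2$ this is clear from the smoothness of $u$.) As $\Theta\to0$ the rescaled gradients tend to zero uniformly, so by interpolation $C_j$ can be replaced by $o(1)$. Now (c) follows from $u_t=u_{xx}+u^p$, $u/\Theta=u^p/\alpha$ and $\Theta\ge c\tau$.
\end{proof}

Put $z_\lambda=u_t+\lambda$. By Lemma \ref{l.ode} there is $\lambda_0\ge1$ such that, uniformly in $\lambda\ge\lambda_0$, $z_\lambda\asymp u^p+\lambda$ and $z_\lambda\ge pu^{p-1}$. Since $\L u_t=0$,
\begin{equation}\label{barrier}
0\ge\L z_\lambda=-\lambda pu^{p-1}\ge-\lambda z_\lambda.
\end{equation}
We write $z=z_{\lambda_0}$, so that $z\asymp u^p$.

\begin{proposition}\label{p.adj}
Let $s<T$ and $\psi\in C(\T)$, and let $\L v=0$ with $v(s)=\psi$. Then $w_\psi=v/z$ extends continuously to $\T\times[s,T]$, and $|w_\psi|\le C\|\psi/z(s)\|$. For each $a\in B$ there is a smooth solution $g_a\ge0$ of the adjoint equation $-g_t=g_{xx}+pu^{p-1}g$ that satisfies \eqref{ga}. The functions $g_a$, $a\in B$, are linearly independent.
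\end{proposition}

\begin{proof}
By \eqref{barrier}, $w=w_\psi$ solves
\[
w_t=w_{xx}+F,\qquad F=2(z_x/z)w_x+qw,\qquad0\le q\le\lambda_0.
\]
The maximum principle gives the bound on $w$. To prove continuity, we may assume that $\chi=w(s)$ is smooth and that $s$ is close to $T$. By Lemma \ref{l.theta}(c) we then have $2\|z_x/z\|\le\delta\tau^{-1/2}$, with $\delta$ as small as we wish. Duhamel's formula gives
\[
\|w_x(t)\|\le\|\chi'\|+\int_s^t(t-r)^{-1/2}\big[\delta(T-r)^{-1/2}\|w_x(r)\|+C\|\chi\|\big]dr.
\]
Since $\int_{-\infty}^t(t-r)^{-1/2}(T-r)^{-3/4}dr=C\tau^{-1/4}$, for small $\delta$ we get $\|w_x(t)\|\le C\|\chi\|_{C^1}\tau^{-1/4}$, uniformly in $s$. So $\|F\|\le C\|\chi\|_{C^1}\tau^{-3/4}$ is integrable. Therefore $w(t)$ converges uniformly as $t\nearrow T$, and
\begin{equation}\label{conc}
\|w(T)-e^{(T-s)\p_x^2}\chi\|\le C\|\chi\|_{C^1}(T-s)^{1/4}.
\end{equation}

For $a\in B$ we have $z(a,t)/u(a,t)^p\to1$, so the limit in \eqref{ga} is $w_\psi(a,T)$. This is a positive linear functional of $\psi$, hence a measure. The measure at time $s$ is obtained from the one at any later time by solving the adjoint equation. It therefore has a smooth density $g_a(\cdot,s)$ as stated. By \eqref{conc}, $g_a(x,s)z(x,s)\,dx$ converges weakly to the unit mass at $a$ as $s\nearrow T$. This gives linear independence.
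\end{proof}

\section{Fluctuations of the density of particles}\label{s.fl}

Assume A3 and A4. In this section all times are at most $T-\ve$. By A4,
\begin{equation}\label{small}
\ell^{-1}\log N=o(\ve),\qquad N^{-2}\log N=o(\ve).
\end{equation}
In particular $N^2\tau\to\infty$ uniformly, so $u$ has comparable values at neighboring sites.

\subsection{The linearized process}
Let $G(t,s)$ be the propagator of $\L_N=\p_t-\Delta_N-pu^{p-1}$. Its entries are nonnegative. By Taylor's formula and Lemma \ref{l.theta}(c),
\begin{equation}\label{cons}
|\Delta_Nu-u_{xx}|\le\frac{Cu^p}{N^2\tau},\qquad\L_Nz_\lambda\ge-\Big(\lambda+\frac C{N^2\tau^2}\Big)z_\lambda.
\end{equation}
Since $\int_0^{T-\ve}N^{-2}\tau^{-2}dt\to0$, the maximum principle gives
\begin{equation}\label{G1}
G(t,s)\big(u(s)^p+\lambda\big)\le Ce^{\lambda(t-s)}\big(u(t)^p+\lambda\big),\qquad\lambda\ge\lambda_0.
\end{equation}
With $\lambda=\lambda_0$, Duhamel's formula shows that every absolutely continuous $f$ satisfies
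\begin{equation}\label{G2}
|f(t)|\le Cu(t)^p\Big(\|f(s)\|+\int_s^t\|\L_Nf/u^p\|\,dr\Big).
\end{equation}
We also have $pu^{p-1}\le C/\tau$ and $\L_Nu\ge-Cu/\tau$. So if $T-s\le8(T-t)$, then
\begin{equation}\label{G3}
G(t,s)_{kj}\le C\min\{1,N^{-1}(t-s)^{-1/2}\},\qquad G(t,s)u(s)\le Cu(t).
\end{equation}

Let $\zeta$ be the first time at which $|X-u|\ge u/2$ at some site, and let $t_i=(1-2^{-i})T$. Define
\[
V^i(t)=\int_{t_i\wedge t}^{t_{i+1}\wedge t}G(t,s)\,dZ(s\wedge\zeta),\qquad V=\sum_{i\ge0}V^i.
\]

\begin{lemma}\label{l.V}
There are random variables $\xi_i\ge0$ with $\E\xi_i\le C2^{-i(p-1)/(2p)}$, uniformly in $N$, such that
\begin{equation}\label{old}
|V^i(t)|\le\ve\xi_i(u^p+1/\tau)\qquad\text{for }t\ge t_{i+3}.
\end{equation}
Moreover, with probability tending to $1$,
\begin{equation}\label{new}
|V^i(t)|\le C\sqrt{u\log N/\ell}\qquad\text{for all $i$ and all }t\le t_{i+3}.
\end{equation}
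\end{lemma}

\begin{proof}
Fix $k$ and $t\in[t_i,t_{i+3}]$. Put $g_j(s)=G(t,s)_{kj}$ and $s_1=t\wedge t_{i+1}$. Since $g'=-\Delta_Ng-pu^{p-1}g$,
\[
\frac d{ds}\sum_ju_jg_j^2=N^2\sum_j(u_j+u_{j+1})(g_{j+1}-g_j)^2+\sum_j(u_t-\Delta_Nu-2pu^p)_j\,g_j^2,
\]
where $u_j=u(x_j,s)$. Before $\zeta$ we have $X\le2u$, and $|u_t-\Delta_Nu|\le Cu^p$ by \eqref{cons}. So the bracket of the martingale $\int_{t_i}^{\,\cdot}\sum_jg_j\,dZ_j(s\wedge\zeta)$ at time $s_1$ is at most
\begin{equation}\label{br}
\frac C\ell\Big(\sum_ju_jg_j^2\Big|_{s_1}+\int_{t_i}^{s_1}\sum_ju_j^pg_j^2\,ds\Big)\le\frac{Cu(x_k,t)}\ell\min\{1,N^{-1}(t-s_1)^{-1/2}\}.
\end{equation}
Here we used \eqref{G3} and $u^p\le Cu/\tau$. The jumps are at most $C/\ell$.

By \eqref{bern}, the absolute value of this martingale exceeds $C\sqrt{u(x_k,t)\log N/\ell}$ with probability at most $N^{-5}$, if $C$ is large. Take a union bound over $i$, $k$ and times $t$ in a grid of mesh $N^{-2}$. For $0\le t-t'\le N^{-2}$, the matrix $G(t,t')^{-1}$ is bounded in the norm $\|f/\sqrt{u(t)}\|$, because $\Delta_N+pu^{p-1}$ has size $O(N^2)$ in that norm. Since $G(t,t')V^i(t')$ is the value of these martingales at time $t'\wedge s_1$, this proves \eqref{new}.

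If $t_{i+3}>T-\ve$, set $\xi_i=0$. Otherwise \eqref{br} gives $\E V^i_j(t_{i+2})^2\le C\ve^22^{i/2}u(x_j,t_{i+2})$. By the Cauchy--Schwarz inequality and \eqref{G3},
\[
\frac{V^i_k(t_{i+3})^2}{u(x_k,t_{i+3})}\le\frac{C2^{i/2}}N\sum_j\frac{V^i_j(t_{i+2})^2}{u(x_j,t_{i+2})}.
\]
So $|V^i(t_{i+3})|\le\ve\xi_i'\sqrt u$ with $\E\xi_i'\le C2^{i/2}$. Take $\lambda=2^i\lambda_0$ and note that
\[
\sqrt u\le\lambda^{1/(2p)-1}(u^p+\lambda).
\]
For $t\ge t_{i+3}$ we have $\lambda(t-t_{i+3})\le C$ and $\lambda\le C/\tau$. Hence \eqref{G1} gives \eqref{old} with $\xi_i=C\lambda^{1/(2p)-1}\xi_i'$.
\end{proof}

Put $\Xi_I=\sum_{i\ge I}\xi_i$, so that $\sup_N\E\,\Xi_I\to0$ as $I\to\infty$. At any time $t$, at most three indices satisfy $t_i\le t<t_{i+3}$. So, with probability tending to $1$,
\begin{equation}\label{tail}
\Big|\sum_{i\ge I}V^i(t)\Big|\le\ve\,\Xi_I(u^p+1/\tau)+C\sqrt{u\log N/\ell}\qquad\text{for all $I$ and $t$.}
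\end{equation}

\subsection{The Gaussian field}
Call a sequence $\tau_N$ \emph{admissible} if $\tau_N\ge\ve$ and $\tau_N^{2+\alpha}N\log N\to0$. For example, $A\ve$ is admissible for each $A\ge1$. Given such a sequence, put
\[
H=\{k\colon\Theta(x_k,T-\tau_N)\le3\tau_N\},
\]
and let $a_k$ be a point of $B$ nearest to $x_k$. By Lemma \ref{l.theta}, $\max_{k\in H}|x_k-a_k|\to0$. Also, for each $R$ and large $N$, $H$ contains all sites within $R\sqrt{\tau_N}$ of $B$, in particular those adjacent to points of $B$. On $H$ at time $T-\tau_N$ we have $u\ge c\tau_N^{-\alpha}$, so
\begin{equation}\label{hot}
z/u^p\to1,\qquad1/\tau_N=o(u^p),\qquad\sqrt{u\log N/\ell}=o(\ve u^p).
\end{equation}
Let $W^N\in C(B)$ be the restriction to $B$ of the interpolation of $V/(\ve u^p)$ at time $T-\ve$.

\begin{proposition}\label{p.W}
There is a continuous centered Gaussian field $W$ on $B$ with covariance $\Gamma$, and $W^N\to W$ in law in $C(B)$. For every admissible sequence,
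\begin{equation}\label{VW}
\max_{k\in H}\Big|\frac{V}{\ve u^p}(x_k,T-\tau_N)-W^N(a_k)\Big|\to0\qquad\text{in probability.}
\end{equation}
\end{proposition}

\begin{proof}
Fix $i$ and let $\psi_i^N=V^i(t_{i+4})/\ve$. By \eqref{old}, $\|V^i(t_{i+3})\|/\ve$ is bounded in probability. Duhamel's formula on $[t_{i+3},t_{i+4}]$ and the Lipschitz bound for $P_t$ then show that $\psi_i^N$ is tight in $C(\T)$. For smooth $\phi$,
\[
\frac1N\sum_k\phi(x_k)\psi^N_i(x_k)=\frac1{\ve N}\int_{t_i}^{t_{i+1}}\sum_kg^N_k\,dZ_k(s\wedge\zeta),\qquad g^N(s)=G(t_{i+4},s)^*\phi.
\]
Here $g^N=g+O(N^{-2})$, where $g$ is the smooth solution of the adjoint equation with $g(t_{i+4})=\phi$. In particular the difference quotients of $g^N$ converge to $g_x$. The martingale has jumps $O(\ve)$. By \eqref{lln}, its bracket $N^{-1}\int Q(X,g^N)\,ds$ converges in probability to
\[
\int_{t_i}^{t_{i+1}}\!\!\int_\T\big[2ug_x^2+(b+d)(u)g^2\big]dx\,ds.
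\]
Different $i$ involve disjoint time intervals. By the martingale central limit theorem, the $\psi_i^N$ converge jointly in law to independent centered Gaussian functions $\psi_i$. Hence the fields
\[
W_i^N(a)=\int_\T g_a(x,t_{i+4})\psi_i^N(x)\,dx=w_{\psi_i^N}(a,T)
\]
converge jointly in $C(B)$ to independent centered Gaussian fields $W_i$. The covariance of $W_i$ is the part of \eqref{cov} coming from $s\in[t_i,t_{i+1}]$.

Next let $\L v=0$ with $v(t_{i+4})=\psi$ smooth. Since $|v|\le Cu^p$, interior estimates and \eqref{der} give $|\p_x^4v|\le Cu^p/\tau^2$. So $|\L_Nv|\le Cu^pN^{-2}\tau^{-2}$, and by \eqref{G2}
\[
\sup_{t_{i+4}\le t\le T-\ve}\big\|\big(G(t,t_{i+4})\psi-v(t)\big)/u(t)^p\big\|\to0.
\]
The linear maps of $\psi$ involved here are uniformly bounded. So this convergence is uniform for $\psi$ in compact subsets of $C(\T)$. On such sets the functions $w_\psi$ are equicontinuous on $\T\times[t_{i+4},T]$. By tightness and \eqref{hot},
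\begin{equation}\label{Vi}
\max_{k\in H}\Big|\frac{V^i}{\ve u^p}(x_k,T-\tau_N)-W_i^N(a_k)\Big|\to0\qquad\text{in probability.}
\end{equation}

With \eqref{old}, this gives $\max_B|W_i^N|\le2\xi_i+o_\P(1)$. By Fatou's lemma, $\E\max_B|W_i|\le C2^{-i(p-1)/(2p)}$. Thus $W=\sum_iW_i$ converges uniformly and has covariance $\Gamma$, which is in particular finite. Finally, \eqref{tail}, \eqref{hot} and \eqref{Vi} give, for each $I$,
\[
\max_{k\in H}\Big|\frac{V}{\ve u^p}(x_k,T-\tau_N)-\sum_{i<I}W_i^N(a_k)\Big|\le2\Xi_I+o_\P(1).
\]
The case $\tau_N=\ve$ yields $\max_B|W^N-\sum_{i<I}W^N_i|\le2\Xi_I+o_\P(1)$. Letting $N\to\infty$ and then $I\to\infty$ proves both claims.
\end{proof}

\subsection{The nonlinear error}

\begin{proposition}\label{p.rem}
For each $\gamma\in(0,\frac14)$ there is $A_0\ge1$ such that, for large $N$, with probability at least $1-\gamma$,
\[
|X-u|\le\gamma u,\qquad|X-u-V|\le\gamma\ve u^p\qquad\text{on }\T_N\times[0,T-A_0\ve].
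\]
\end{proposition}

\begin{proof}
Choose $K\ge1$ with $\P(\Xi_0>K)\le\gamma/2$ for all $N$, and work on the event where $\Xi_0\le K$ and \eqref{tail} holds. The function $f=X-u-V$ is absolutely continuous up to time $\zeta$, and
\[
\L_Nf=\big[X^p-u^p-pu^{p-1}(X-u)\big]+\big[\Delta_Nu-u_{xx}\big].
\]
Let $\zeta'$ be the first time at which $|f|\ge\gamma\ve u^p$ at some site, and let $S=\min\{\zeta,\zeta',T-A_0\ve\}$. On $[0,S]$, \eqref{tail} and \eqref{ubound} give
\[
|X-u|\le Cu\big(K\ve/\tau+\sqrt{\log N/\ell}\big).
\]
This is at most $\gamma u$ if $A_0$ and $N$ are large, so $S<\zeta$. Inserting the same bound and \eqref{cons} in the equation for $f$, we get
\[
|\L_Nf|\le Cu^p\Big(\frac{K^2\ve^2}{\tau^2}+\frac{\log N}\ell+\frac1{N^2\tau}\Big)\qquad\text{on }[0,S].
\]
By \eqref{G2}, \eqref{small} and A3, $|f|\le C\ve u^p(K^2/A_0+o(1))$ on $[0,S]$. For large $A_0$ and $N$ this forces $S<\zeta'$. Hence $S=T-A_0\ve$.
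\end{proof}

\section{The explosion times}\label{s.time}

\begin{proof}[Proof of Theorem \ref{t.clt}]
Let $a_1,\dots,a_n$ be distinct points of $B$ and $(c_1,\dots,c_n)\ne0$. By \eqref{cov} and Proposition \ref{p.adj},
\begin{equation}\label{nondeg}
\operatorname{Var}\sum_ic_iW(a_i)\ge\int_0^T\!\!\int_\T u^p\Big(\sum_ic_ig_{a_i}\Big)^2dx\,ds>0.
\end{equation}
A continuous Gaussian field on a compact metric space, whose increments between distinct points all have positive variance, has almost surely a unique maximizer \cite[Lemma 2.6]{KP}. So $a^*$ is well defined.

By Propositions \ref{p.W} and \ref{p.rem}, the left side of \eqref{dens} differs from $W^N$ by $o_\P(1)$ in $C(B)$. Put $m=\max_BW^N$, and let $a^N$ be a point of $B$ nearest to $x^N$. By Theorem \ref{t.pos}, $|a^N-x^N|\to0$. We will show that
\begin{equation}\label{goal}
\frac{T-T^N}\ve-m\to0,\qquad m-W^N(a^N)\to0\qquad\text{in probability.}
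\end{equation}
Since $W^N\to W$ and $a^*$ is unique, the theorem then follows from Skorokhod's representation theorem.

\emph{The configuration shortly before $T$.} Fix a small $\gamma>0$. Choose a compact subset of $C(B)$ that contains $W^N$ with probability at least $1-\gamma$ for all $N$, and let $K\ge1$ bound its elements. Take $A$ large, depending on $\gamma$ and $K$. Put $s=T-A\ve$, and let $H$ correspond to $\tau_N=A\ve$. For large $N$, we work on an event of probability at least $1-3\gamma$ on which $W^N$ lies in the compact set, the conclusion of Proposition \ref{p.rem} holds, and the maximum in \eqref{VW} is at most $\gamma$. We also require the conclusions of Lemma \ref{l.comp}, with the parameters chosen below, and those of Section \ref{s.pos}.

At time $s$ and for $k\in H$, we have $|(X_k-u)/u^p-\ve W^N(a_k)|\le2\gamma\ve$. In particular $|X_k-u|/u\le CK/A$. Since $\theta'(r)=-r^{-p}$, for large $A$ we obtain
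\begin{equation}\label{exp}
\big|\theta(X_k(s))-\Theta(x_k,s)+\ve W^N(a_k)\big|\le3\gamma\ve,\qquad k\in H.
\end{equation}
For small $\gamma$, the bound $|X-u|\le\gamma u$ gives
\begin{equation}\label{cold}
\theta(X_k(s))\ge2A\ve,\qquad k\notin H.
\end{equation}

Let $M$ be the smallest level with $M^{1-p}\le\gamma\ve$. Up to time $s$ we have $\|X\|\le C(A\ve)^{-\alpha}<M$, so $\sigma_M>s$. We use Lemma \ref{l.comp}(b) at level $M$, from time $s$, with $L=2^pA/\gamma$ and $\delta=\beta/2$. It applies up to time $\sigma_M\wedge(s+2A\ve)$, and the neighborhoods in it have radius $O(\sqrt\ve)$. Below, $C$ depends only on $p$.

\emph{The system does not explode too late.} Take $a\in B$ with $W^N(a)=m$, and a site $k$ adjacent to $a$. By Lemma \ref{l.theta}(b), \eqref{exp} and equicontinuity, all sites $j$ in the neighborhood of $k$ satisfy $\theta(X_j(s))\le\ve(A-m+4\gamma)<2A\ve$. So $y_-$ reaches $2M$ before time $s+\ve(A-m+4\gamma)$. The lower bound in Lemma \ref{l.comp}(b) then gives
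\begin{equation}\label{upper}
\sigma_M\le T-\ve(m-4\gamma).
\end{equation}
By \eqref{rest}, $T^N\le T-\ve(m-C\gamma)$.

\emph{It does not explode too early or at the wrong place.} By Lemma \ref{l.loc}(b), some site $k$ within $O(\sqrt\ve)$ of $x^N$ has $X_k(\sigma_M)>\beta M$. The upper bound in Lemma \ref{l.comp}(b) gives $y_+(\sigma_M)\ge\beta M/2$. Since $\theta(y_+)$ decreases at rate at most $1$, there is a site $j$ within $O(\sqrt\ve)$ of $x^N$ such that
\[
\theta(X_j(s))\le\sigma_M-s+\theta(\beta M/2)\le\sigma_M-s+C\gamma\ve.
\]
By \eqref{upper}, the right side is less than $2A\ve$. So $j\in H$, by \eqref{cold}. Now \eqref{exp} and the bound $\Theta(x_j,s)\ge(1-o(1))A\ve$ give
\[
T^N\ge\sigma_M\ge T-\ve\big(W^N(a_j)+C\gamma\big)\ge T-\ve(m+C\gamma).
\]
Comparing with \eqref{upper}, we also get $W^N(a_j)\ge m-C\gamma$. As $|a_j-a^N|\to0$, equicontinuity gives $W^N(a^N)\ge m-C\gamma$. Since $\gamma$ is arbitrary, \eqref{goal} follows.
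\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $B$ is a single point, $\max_BW$ is Gaussian. Otherwise, let $W(a)$ have the largest variance and take $a'\ne a$. By \eqref{nondeg}, $\frac12(W(a)+W(a'))$ has strictly smaller variance. The variable $\max_BW$ dominates both. Its upper tail is therefore at least that of the first and its lower tail at most that of the second, which is impossible for a Gaussian variable.

If $B$ is finite, \eqref{nondeg} shows that the vector $W$ has a positive density, so each coordinate is the largest with positive probability. If $\varphi$ is constant, then $B=\T$ and the law of $W$ is invariant under rotations, so $a^*$ is uniform.
\end{proof}

\end{document}
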